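\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\st}[1]{\langle #1 \rangle}

\title{A short proof of Borg's cross-intersection theorem for levels of
hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call families $\cA_1, \dots, \cA_k$ \emph{cross-$t$-intersecting} if
$|A \cap B| \geq t$ whenever $A \in \cA_i$, $B \in \cA_j$ and $i \neq j$.
Suppose that each $\cA_i$ lies in a union $\cF_i$ of levels of a hereditary
family $\cH$, and that the sets in these levels have size at most $r$. Borg
proved that, if the maximal sets of $\cH$ are large enough in terms of $r$ and
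$t$, then $\sum_i |\cA_i|$ is at most the size of some $\cF_i$ or at most the
sum of the sizes of largest $t$-stars of $\cF_1, \dots, \cF_k$. He also
determined the cases of equality. We deduce the whole theorem, under a weaker
hypothesis, from one double count. The proof takes about a page and also gives
the corresponding theorem for the product. An optional further step shows
that, for the sum, maximal sets of size at least $(t+2)r^2$ suffice, whereas
the original bound is exponential in $t$.
\end{abstract}

\section{Introduction} \label{Intro}

We begin with terminology, most of which is that of \cite{B20}.

All sets and families of sets are finite. We write $[m,n]$ for
$\{m, \dots, n\}$, $[n]$ for $[1,n]$, and $\binom{X}{r}$ for the family of
$r$-element subsets (\emph{$r$-subsets}) of $X$. The inclusion-maximal members
of a non-empty family $\cF$ are its \emph{bases}, and $\mu(\cF)$ is the least
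size of a base. The members of size $s$ form the \emph{level} $\cF^{(s)}$,
which is a \emph{$(\leq r)$-level} when $s \leq r$. For a set $X$, put
$\cF\st{X} := \{F \in \cF \colon X \subseteq F\}$. When $|X| = t$, this is a
\emph{$t$-star of $\cF$}. A family is \emph{hereditary} if it is closed under
taking subsets.

Two sets \emph{$t$-intersect} if they share at least $t$ elements. A
\emph{$t$-transversal} of a family $\cA$ is a set that $t$-intersects all the
members of $\cA$, and $\cA$ is \emph{$t$-intersecting} if each of its members
is such a set. Families $\cA_1, \dots, \cA_k$, which may be empty or equal,
are \emph{cross-$t$-intersecting} if each member of $\cA_i$ is a
$t$-transversal of $\cA_j$ whenever $i \neq j$.

Erd\H os, Ko and Rado \cite{EKR} showed that, for large $n$, no
$t$-intersecting subfamily of $\binom{[n]}{r}$ is larger than a largest
$t$-star. Borg \cite{B09} extended this to unions of $(\leq r)$-levels of a
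hereditary family $\cH$ with $\mu(\cH)$ large. For a single level, Kupavskii
\cite{Kup} greatly lowered the bound on $\mu(\cH)$ by means of spread
approximations.

For cross-$t$-intersecting subfamilies of $\binom{[n]}{r}$, the largest sum of
sizes was found by Hilton \cite{H} for $t=1$, and by Wang and Zhang \cite{WZ}
in general. Kamat \cite{Kam} conjectured an analogue, for two families and
$t=1$, for independent sets of graphs. Borg \cite{B20} solved the sum problem
for unions of $(\leq r)$-levels of any hereditary family $\cH$, subject to a
lower bound on $\mu(\cH)$ that does not involve $k$. This is the theorem that
we reprove. Its counterpart for the product is proved in \cite{B17,B20}, and
Wen and Lv \cite{WL} have recently obtained a product theorem for all
sufficiently spread uniform families.

The only earlier proof of the sum theorem that we know is that of \cite{B20}.
It uses seven lemmas, among them a sharp structural result on families that
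lie in no $t$-star. It then splits into sub-cases according to the relative
sizes of the stars, and the harder sub-case needs a long estimate of binomial
coefficients. The case $r=t$ and the cases of equality have arguments of their
own.

Our proof has a single lemma. The main point is to measure one of the families
against the \emph{whole} union of levels containing it, and the others against
largest $t$-stars. Away from the two extremal types of configuration, the two
resulting proportions add up to at most $1$. The sum is therefore bounded by a
weighted average of the two candidates for the maximum, and there is no need
to compare these candidates or to consider the value of $k$. The same lemma
gives the cases of equality.

The counting ideas are known. The lemma is a double count of the local LYM
kind, and its case $|B|=1$ is essentially contained in \cite[Lemma~4.3]{B20}
and, with a better constant, in \cite[Lemma~4]{Kup}. The covering step that
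gives (\ref{others}) below is taken from \cite[Section~3]{B17}.
Section~\ref{cubicsection} uses the standard $t$-cover method; see, for
example, \cite{CLLW,WL}. What we add is the short route from these ideas to
the sum theorem, and the polynomial bound for it.

\section{Results} \label{results}

The following setting is common to all three theorems. Let $1 \leq t \leq r$
and $k \geq 2$, and let $\cH$ be a hereditary family with
$\mu := \mu(\cH) \geq r$. For $i \in [k]$, let
$\emptyset \neq S_i \subseteq [t,r]$ and
$\cF_i := \bigcup_{s \in S_i} \cH^{(s)}$, let $l_i$ be the size of a largest
$t$-star of $\cF_i$, and let
\[ \cT_i := \{T \in \cH^{(t)} \colon |\cF_i\st{T}| = l_i\}. \]
As $\cH$ is hereditary and $\mu \geq r$, we have $l_i \geq 1$ and
$\cT_i \neq \emptyset$. Finally, let
$\cA_1 \subseteq \cF_1, \dots, \cA_k \subseteq \cF_k$ be
cross-$t$-intersecting.

The lower bounds on $\mu$ assumed in \cite{B20} for the sum and for the
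product are, respectively,
\[ n_{\rm S}(r,t) := (r-t+1)\binom{m}{t+1} + r, \qquad
   n_{\rm P}(r,t) := (r-t)\binom{r}{t}\binom{m}{t+1} + r, \]
where $m := \max\{2r, \, \frac{1}{2}(r-t)(r-t+5) + t-1\}$.

\subsection{The maximum sum}

Put $L := l_1 + \dots + l_k$ and $M := \max\{L, |\cF_1|, \dots, |\cF_k|\}$.

\begin{theorem} \label{sum}
If $\mu \geq \binom{r}{t}r(r-t) + r^2 + r$, then
\[ \sum_{i=1}^k |\cA_i| \leq M. \]
The bound is attained precisely in the following situations: \\
(i) $L = M$, and there is $T \in \bigcap_{i=1}^k \cT_i$ with
$\cA_i = \cF_i\st{T}$ for every $i \in [k]$. \\
(ii) There is $j \in [k]$ with $|\cF_j| = M$, $\cA_j = \cF_j$, and
$\cA_i = \emptyset$ for every $i \neq j$.
\end{theorem}

\begin{remark} \emph{Theorem~\ref{sum} contains Borg's general theorem
\cite[Theorem~2.4]{B20}, and hence its case $S_1 = \dots = S_k$
\cite[Theorem~2.1]{B20}. The cases of equality are the same; in \cite{B20}
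they are sorted by the sign of $L - \max_i |\cF_i|$. To compare the
hypotheses, keep three terms of Vandermonde's identity:
\begin{equation} \label{vdm}
\binom{m}{t+1} \geq \binom{2r}{t+1} \geq
\binom{r}{t+1} + r\binom{r}{t} + \binom{r}{2}\binom{r}{t-1}.
\end{equation}
The right side is at least $r\binom{r}{t}$. It is also at least $r^2$, since
$\binom{r}{t} \geq r$ for $t<r$, while for $t=r$ it equals
$r + r\binom{r}{2} \geq r + r(r-1)$. Thus
$n_{\rm S}(r,t) \geq (r-t)r\binom{r}{t} + r^2 + r$.}
\end{remark}

Theorem~\ref{sum} is proved in Sections~\ref{lemmasection}
and~\ref{sumsection}. In Section~\ref{cubicsection}, which is not needed for
Borg's theorems, we replace the factor $\binom{r}{t}$ by $t+1$.

\begin{theorem} \label{cubic}
The conclusions of Theorem~\ref{sum} hold if
$\mu \geq (t+1)r(r-t) + r^2 + r$, and in particular if $\mu \geq (t+2)r^2$.
\end{theorem}
For $t=1$ the condition is $\mu \geq 3r^2 - r$, while $n_{\rm S}(r,1)$ has
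order $r^5$.

\subsection{The maximum product}

The proof of Theorem~\ref{sum} also gives \cite[Theorem~2.11]{B20}, as we show
in Section~\ref{prodsection}.

\begin{theorem}[\cite{B17,B20}] \label{prod}
If $\mu \geq n_{\rm P}(r,t)$, then
\[ \prod_{i=1}^k |\cA_i| \leq \prod_{i=1}^k l_i. \]
The bound is attained precisely when there is $T \in \bigcap_{i=1}^k \cT_i$
with $\cA_i = \cF_i\st{T}$ for every $i \in [k]$.
\end{theorem}

\section{An exchange lemma} \label{lemmasection}

This is the only fact about hereditary families that the proofs require.

\begin{lemma} \label{exchange}
Let $\cF$ be a union of $(\leq r)$-levels of a hereditary family $\cH$ with
$\mu = \mu(\cH) > r$, and let $B$ be a $t$-transversal of a subfamily $\cA$ of
$\cF$. If $|X| \leq r$ and $|X \cap B| < t$, then
\[ |\cA\st{X}| \leq \frac{|B|(r-|X|)}{\mu - r}\,|\cF\st{X}|. \]
\end{lemma}
\textbf{Proof.} Each $A \in \cA\st{X}$ has an element $x \in B \setminus X$,
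because $|A \cap B| > |X \cap B|$. Fix such an $x$ and a base of $\cH$
containing $A$. This base has at least $\mu - r$ elements $y$ outside $A$, and
they give distinct sets $F = (A \setminus \{x\}) \cup \{y\}$. Each of these
contains $X$, has size $|A|$ and lies in the base, so it belongs to
$\cF\st{X}$. Conversely, $A$ can be recovered from $F$, $x \in B$ and
$y \in F \setminus X$, so each $F \in \cF\st{X}$ comes from at most
$|B|(r-|X|)$ sets $A$.~\hfill{$\Box$}

\section{Proof of Theorem~\ref{sum}} \label{sumsection}

From now on, let
\[ a := \frac{r^2}{\mu - r}, \qquad b := \frac{r(r-t)}{\mu - r}. \]
When $|B| \leq r$, the factor in Lemma~\ref{exchange} is at most $a$ for
$X = \emptyset$, and at most $b$ for $|X| = t$.
\medskip

\noindent
\textbf{Proof of Theorem~\ref{sum}.} The hypothesis says that
$a + \binom{r}{t}b \leq 1$; in particular, $b<1$. Each of (i) and (ii) makes
the sum equal to $M$, so it suffices to assume $\sum_i |\cA_i| \geq M$ and
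deduce (i) or (ii).

As $M \geq L$, there is $j$ with $|\cA_j| \geq l_j \geq 1$. If the other
families are empty, then $M \leq |\cA_j| \leq |\cF_j| \leq M$, which gives
(ii). So assume that one of them has a member. With that member as $B$, and
$X = \emptyset$, the lemma gives
\begin{equation} \label{one}
|\cA_j| \leq a|\cF_j| \leq aM.
\end{equation}

\textit{Case 1: Some $t$-set $T$ lies in every member of $\cA_j$.} Then
$\cA_j = \cF_j\st{T}$, as $|\cA_j| \geq l_j$. If a member $B$ of another
family did not contain $T$, then the lemma with $X = T$ would give
$|\cA_j| \leq b|\cA_j|$, which is false. So $\cA_i \subseteq \cF_i\st{T}$ for
every $i$, and
\[ M \leq \sum_{i=1}^k |\cA_i| \leq \sum_{i=1}^k |\cF_i\st{T}|
   \leq L \leq M. \]
Equality holds throughout, which gives (i).
\medskip

\textit{Case 2: For each $t$-set $T$, some $B \in \cA_j$ does not contain
$T$.} Let $i \neq j$. By the lemma, $|\cA_i\st{T}| \leq b\,l_i$ for every
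$t$-set $T$. Fix $D \in \cA_j$. Every member of $\cA_i$ contains a $t$-subset
of $D$, so
\begin{equation} \label{others}
|\cA_i| \leq \binom{r}{t} b\, l_i.
\end{equation}
Thus $|\cA_i| \leq (1-a)l_i$ for all $i \neq j$. One of these families is
non-empty, so $1-a > 0$. Adding (\ref{one}), we reach the contradiction
\begin{equation} \label{average}
\sum_{i=1}^k |\cA_i| \leq aM + (1-a)(L - l_j) < M.
\end{equation}
Hence Case 2 does not occur.~\hfill{$\Box$}

\section{Proof of Theorem~\ref{cubic}} \label{cubicsection}

We improve (\ref{others}) by using a smallest $t$-transversal instead of $D$
and applying the lemma repeatedly.
\medskip

\noindent
\textbf{Proof of Theorem~\ref{cubic}.} Now $a + (t+1)b \leq 1$, so again
$b<1$. Assume $\sum_i |\cA_i| \geq M$. If only one family is non-empty, then
(ii) holds as before. If each $\cA_i$ lies in a $t$-star of $\cF_i$, then
Case~1 above, which uses only $b<1$, gives (i). Suppose that neither of these
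happens.

Each non-empty $\cA_i$ has a $t$-transversal of size at most $r$, namely any
member of another family. Let $Y_i$ be a smallest $t$-transversal of $\cA_i$.
This time choose $j$ with $|Y_j|$ as large as possible, and write
$|Y_j| = t+d$. Some family lies in no $t$-star, so $1 \leq d \leq r-t$.
Therefore $b>0$ and $a<1$. Inequality (\ref{one}) holds for this $j$, by the
same proof.

Let $i \neq j$ with $\cA_i \neq \emptyset$. We show by downward induction on
$|X|$ that
\begin{equation} \label{iterate}
|\cA_i\st{X}| \leq b^{\,t+d-|X|}\,|\cF_i\st{X}|
\qquad \mbox{whenever } t \leq |X| \leq t+d.
\end{equation}
This is trivial for $|X| = t+d$. If $t \leq |X| < t+d$, then $X$ is not a
$t$-transversal of $\cA_j$, so $|X \cap D| < t$ for some $D \in \cA_j$. Every
member of $\cA_i\st{X}$ therefore contains one of the at most $r$ elements $x$
of $D \setminus X$. For each such $x$, Lemma~\ref{exchange} with $B = \{x\}$,
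$\cA = \cF_i\st{\{x\}}$ and $1$ in the role of $t$ gives
$|\cF_i\st{X \cup \{x\}}| \leq \frac{b}{r}|\cF_i\st{X}|$. By the induction
hypothesis,
\[ |\cA_i\st{X}| \leq \sum_{x \in D \setminus X} |\cA_i\st{X \cup \{x\}}|
   \leq r \cdot b^{\,t+d-|X|-1} \cdot \frac{b}{r}\,|\cF_i\st{X}|, \]
which proves (\ref{iterate}).

Every member of $\cA_i$ contains a $t$-subset of $Y_i$, and the number of
these subsets is at most
$\binom{t+d}{t} = \prod_{q=1}^d \frac{t+q}{q} \leq (t+1)^d$. By
(\ref{iterate}),
\[ |\cA_i| \leq \big((t+1)b\big)^d\, l_i \leq (1-a)l_i. \]
Empty families satisfy this bound too, so we again have the contradiction
(\ref{average}).~\hfill{$\Box$}

\section{Proof of Theorem~\ref{prod}} \label{prodsection}

We return to the two cases of Section~\ref{sumsection}.
\medskip

\noindent
\textbf{Proof of Theorem~\ref{prod}.} Assume
$\prod_i |\cA_i| \geq \prod_i l_i$, so that no $\cA_i$ is empty. It suffices
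to find a $t$-set $T$ with $\cA_i \subseteq \cF_i\st{T}$ for every $i$, since
$|\cA_i| \leq |\cF_i\st{T}| \leq l_i$ must then hold with equality. If $r=t$,
then sets that $t$-intersect are equal, so all the families are $\{T\}$ for
one set $T$.

Let $r>t$. By (\ref{vdm}), $\binom{m}{t+1} > r\binom{r}{t}$, so
$\mu \geq n_{\rm P}(r,t)$ gives $\binom{r}{t}^2 b < 1$. Choose $j$ with
$|\cA_j| \geq l_j$. In Case~1, the argument of Section~\ref{sumsection}
supplies $T$. In Case~2, (\ref{others}) gives $|\cA_i| < l_i/\binom{r}{t}$ for
all $i \neq j$. Also $|\cA_j| \leq \binom{r}{t} l_j$, because every member of
$\cA_j$ contains a $t$-subset of a fixed member of another family. As
$k \geq 2$, this yields $\prod_i |\cA_i| < \prod_i l_i$, a
contradiction.~\hfill{$\Box$}

\begin{thebibliography}{99}

\bibitem{B09} P. Borg, Extremal $t$-intersecting sub-families of hereditary
families, J. London Math. Soc. 79 (2009), 167--185.

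\bibitem{B17} P. Borg, The maximum product of sizes of cross-intersecting
families, Discrete Math. 340 (2017), 2307--2317; arXiv:1605.08752.

\bibitem{B20} P. Borg, Cross-intersecting subfamilies of levels of hereditary
families, Discrete Math. 343 (2020), 111900; arXiv:1805.05241. All statement
numbers and comparisons above refer to the arXiv version.

\bibitem{CLLW} M. Cao, M. Lu, B. Lv and K. Wang, Some intersection theorems
for finite sets, arXiv:2205.10789.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for
systems of finite sets, Quart. J. Math. Oxford (2) 12 (1961), 313--320.

\bibitem{H} A.J.W. Hilton, An intersection theorem for a collection of
families of subsets of a finite set, J. London Math. Soc. (2) 15 (1977),
369--376.

\bibitem{Kam} V. Kamat, On cross-intersecting families of independent sets in
graphs, arXiv:1010.0947.

\bibitem{Kup} A. Kupavskii, Intersection theorems for uniform subfamilies of
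hereditary families, arXiv:2311.02246.

\bibitem{WZ} J. Wang and H. Zhang, Cross-intersecting families and primitivity
of symmetric systems, J. Combin. Theory Ser. A 118 (2011), 455--462.

\bibitem{WL} J. Wen and B. Lv, A unified approach to cross-intersection
problems with applications to Hilton--Milner type theorems and stability,
arXiv:2607.03315.

\end{thebibliography}

\end{document}
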